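\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\SA}{\mathit{SA}}
\newcommand{\LF}{\mathit{LF}}
\newcommand{\lcp}{\mathrm{lcp}}
\newcommand{\occ}{\mathrm{occ}}
\newcommand{\ra}{\mathrm{rank}}
\newcommand{\tp}{\mathrm{top}}
\newcommand{\polylog}{\mathop{\mathrm{polylog}}}

\title{Matching Statistics in Optimal Time\\ and BWT-Runs Bounded Space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We present an index that, on a text $T$ of length $n$ whose Burrows-Wheeler
transform has $r$ runs, occupies $O(r)$ words and computes the matching
statistics of any pattern $P$, and hence its maximal exact matches, in $O(|P|)$
worst-case time. The result holds for every polynomial integer alphabet, and the
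index needs no access to $T$. This settles the question of whether matching
statistics can be computed in linear time within $O(r)$ space. Earlier
solutions based on the runs either take quadratic time, or add structures
that are not known to fit in $O(r)$ words and still take superlinear time.
We also show that, after the same $O(|P|)$-time computation, the occurrences in
$T$ of any substring of $P$ can be listed in constant time each.
\end{abstract}

\section{Introduction}
\label{sec:intro}

The matching statistics problem consists in preprocessing a text $T[0..n-1]$ so
that, given a pattern $P[0..m-1]$, we can report for every $i$ the length
$\ell_i$ of the longest prefix of $P[i..]$ that occurs in $T$, together with one
of its occurrences \cite{CL94}. This information yields the maximal exact
matches (MEMs) of $P$, which are a basic tool in sequence alignment. A suffix
tree solves the problem in $O(m)$ time, but its $\Theta(n)$ words are too many
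for large repetitive collections such as pangenomes.

On those collections one aims at $O(r)$ words, where $r$ is the number of runs
in the Burrows-Wheeler transform (BWT) of $T$. This space suffices to count and
locate exact occurrences \cite{GNP20}, even in optimal time on polylogarithmic
alphabets \cite{NT21}. For matching statistics, however, each published
solution based on the runs has one of two drawbacks:
\begin{itemize}
\item It restarts the search many times, and needs $\Omega(m^2)$ time in the
worst case.
\item It keeps a grammar of $T$, or another structure with the power of random
access, which is not known to fit in $O(r)$ words. In compressed space, it also
pays a logarithmic factor in the worst-case time.
\end{itemize}
Both come from the same difficulty. When the current match cannot be extended,
the run-length BWT can tell where the next best match is \cite{BGI20}, but not
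how long it is. Sanaullah et al.~\cite[Sec.~3.3]{SZZ25}, whose $O(r)$-space
algorithm takes matching statistics as its input, point out that no linear-time
algorithm is known to compute them in that space. In this paper we give one.

\begin{theorem}
\label{thm:main}
Let $T$ be a text of length $n$ over the alphabet $[0..n^{O(1)}]$, whose BWT has
$r$ runs. On a RAM with words of $\Omega(\log n)$ bits, there is an index of
$O(r)$ words that computes the matching statistics of any pattern of length $m$
in $O(m)$ worst-case time and $O(m)$ words of working space. Queries are
deterministic, are always correct, and do not access $T$. For any constant
$\epsilon>0$, the index can be built in $O(n^{1+\epsilon})$ expected time.
\end{theorem}

Our starting point is the idea behind the counting index of Munro, Navarro, and
Nekrich \cite{MNN17}. They classify strings by their frequency, store just
enough data to take in constant time the search steps that stay in one class,
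and resort to a slow general method when the class drops. Since frequencies only
decrease along a search, the slow method is rarely used. For matching statistics
this argument fails as it stands, because the frequency grows again whenever the
match is shortened. We recover it by measuring the frequency of a prefix of the
match, whose end is chosen by a local rule and seldom moves.

The classes also save space. A string and a suffix of it in the same class have
comparable intervals in the suffix array, so the mapping between those intervals
needs only short offsets. The absolute addresses need not be stored with the
offsets, since they can be recovered by hashing the pattern. In this way, the
structure that handles match lengths between $z^{15}$ and about $z^{20}$ takes
$O(\log z+\log\log n+(\log n)/z)$ bits per run. We let $z$ grow doubly
exponentially, and all the structures together take $O(1)$ words per run.

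\section{Related Work}

\begin{table}[t]
\begin{center}
\small
\begin{tabular}{l|l|l}
Source & Space (words) & Time \\
\hline
Suffix tree \cite{CL94} & $O(n)$ & $O(m)$ \\
Gagie et al.~\cite{GNP20} & $O(r\log(n/r))$ & $O(m\log(n/r))$ \\
Bannai et al.~\cite{BGI20}, with a grammar & $O(r+g)$ & $O(m\log n)$ \\
Goga et al.~\cite{Goga24} $^*$ & $O(r+g)$ & $O(m+\mu\log(m/\mu)\log n)$ \\
Gagie \cite{Gag24} $^*$ & $O(r+\overline r+g)$ & $O(m+\mu\log n)$ \\
Navarro \cite{Nav23} & $O(\delta\log(n/\delta))$ &
  $O(m\log m(\log m+\log^\epsilon n))$ \\
Repeated backward search, using \cite{NT21} & $O(r)$ &
  $O(m^2\log\log_w\sigma)$ \\
{\bf Theorem~\ref{thm:main}} & $O(r)$ & $O(m)$
\end{tabular}
\end{center}
\caption{Computing matching statistics or MEMs. Here $\sigma$ is the alphabet
size, $w$ the word size, $g$ the size of a grammar for $T$, $\overline r$ the
number of runs for the reversed text, $\delta$ the substring complexity of $T$,
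and $\mu\le m$ the number of MEMs. Starred results hold with high probability
and are stated for polylogarithmic alphabets.}
\label{tab:res}
\end{table}

Matching statistics were introduced by Chang and Lawler \cite{CL94}. They can be
computed in $O(m\log\sigma)$ time within $O(n\log\sigma)$ bits \cite{BC14}, but
that space does not decrease with repetitiveness. The suffix tree of Gagie et
al.~\cite{GNP20} does exploit the runs, at the price of a factor $\log(n/r)$ in
both space and time.

Bannai et al.~\cite{BGI20} follow a single row of the BWT and move it to the end
of a nearby run upon a mismatch. With $O(r)$ words they obtain the positions of
the matches, and they then find the lengths by random access to $T$. This is the
basis of MONI \cite{MONI}, and of PHONI \cite{PHONI}, which obtains the lengths
from longest common extension queries on a grammar. Later work reduced the
number of queries to the grammar \cite{Goga24,Gag24}. Our main loop is that of
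PHONI; our contribution is to support its steps in constant amortized time and
with no grammar.

The forward-backward algorithm of Li \cite{Li12} avoids random access by
indexing both $T$ and its reverse. Its time grows with the total length of the
MEMs, which may be $\Theta(m^2)$. It can be accelerated in practice by taking
many backward steps at once \cite{Hong24,Gag26}; the jumps of
Section~\ref{sec:jumps} are related to those shortcuts. Navarro \cite{Nav23}
obtains near-linear time on a locally consistent grammar, without the BWT.

Table~\ref{tab:res} summarizes the situation. To our knowledge, no
subquadratic worst-case bound had been published for $O(r)$ words, or even for
$O(r+\overline r)$ words. Linear time was not known even with $O(r+g)$ or
$O(r\log(n/r))$ words. The space of Navarro's index is incomparable with ours.

\section{Preliminaries}
\label{sec:prelim}

We write $Y[i..j)$ for $Y[i]\cdots Y[j-1]$, and $\lcp(Y,Z)$ for the length of
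the longest common prefix of $Y$ and $Z$. We assume that $n$ exceeds a suitable
constant, and that $T$ ends with a unique smallest symbol \$, which does not
appear in $P$. A dictionary \cite{FKS84} maps the $\sigma\le r$ symbols of $T$
to $[0..\sigma)$. Symbols absent from $T$ cut $P$ into independent pieces, so we
assume that there are none.

\subsection{Burrows-Wheeler Transform}

Let $\SA$ be the suffix array of $T$. We call $x\in[0..n)$ a \emph{row}, and
associate with it the infinite string $S_x=T[\SA[x]..]\,T\,T\cdots$. These
strings are distinct and sorted. The rows whose strings start with $Y$ form an
interval $I(Y)$, of size $\occ(Y)$. We say that $Y$ \emph{occurs} if
$\occ(Y)>0$; for strings without \$ this is the usual notion.

The BWT is $B[x]=T[(\SA[x]-1)\bmod n]$. The permutation $\LF$ is defined by
$S_{\LF(x)}=B[x]S_x$, and $\Psi$ is its inverse. Thus $\Psi^{|Z|}$ maps $I(ZY)$
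into $I(Y)$ preserving the order, and different strings $Z$ of the same length
give disjoint images. The first and last rows of the $r$ runs of $B$ are called
\emph{borders}. Each run is translated by $\LF$ onto an interval that we call a
\emph{segment}. The strings of a segment all start with the same symbol.

We recall that every nonempty string $Y$ that occurs is a prefix of
$S_{\LF^k(b)}$, where $b$ is the first row of some run and $1\le k\le|Y|$
\cite{GNP20}. Indeed, if $x$ is the first row of $I(Y)$, then $\Psi(x)$ either
starts a run or is the first row of $I(Y[1..])$, and the first row for the empty
string starts a run.

The move structure of Nishimoto and Tabei \cite{NT21} takes $O(r)$ words.
Starting from any border, it lets us apply $\LF$ repeatedly in $O(1)$ time per
step, knowing the run of each row visited. The same holds for $\Psi$, so we can
read $S_b[0..t)$ in $O(t)$ time for any border $b$. With a constant-time range
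minimum structure \cite{FH11}, which takes a linear number of bits, over the
$\lcp$ values of consecutive borders, we also get $\lcp(S_b,S_{b'})$ in $O(1)$
time for any two borders.

\subsection{Monotone Sequences}
\label{sec:ef}

The Elias-Fano encoding \cite{Eli74} stores a nondecreasing sequence of $N$
integers in $[0..u]$ in $O(N\log(2+u/N))$ bits, with constant-time access. We
use two simple consequences.

First, the same bounds hold for a \emph{grouped sequence}: one that is divided
into consecutive groups, is nondecreasing inside each, and has group maxima
adding up to at most $u$. For each element we store the sum of the maxima of the
preceding groups, and also that sum plus the element. Both sequences are
nondecreasing.

Second, a set of $O(r)$ integers in $[0..O(r\Lambda)]$, with $\Lambda\ge2$, can
be stored in $O(r\log\Lambda)$ bits so that a predecessor and its rank are found
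in $O(\log\Lambda)$ time. We store how many elements precede each multiple of
$\Lambda$, and finish with a binary search.

\subsection{Names and Hashing}

The \emph{name} of a string $Y$ consists of $|Y|$ and the Karp-Rabin
fingerprints \cite{KR87} of its prefix and its suffix of length
$2^{\lfloor\log|Y|\rfloor}$; the empty string has name $0$. We fix a fingerprint
function for which distinct strings that occur, of length at most $n$, have
distinct names (see Section~\ref{sec:constr}). Names have $\kappa=O(\log n)$
bits.

A query starts by preprocessing $P$ in $O(m)$ time, so that the name of any
substring of $P$, and the $\lcp$ of any two, are available in $O(1)$ time. For
the latter we rename the symbols to $[0..m)$, using an array of $\sigma$ cells
that is kept with the index and cleaned after use, and build the suffix array of
$P$ with range minima on its $\lcp$ values.

A \emph{static function} associates $v$-bit values with $N$ keys of $O(\log n)$
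bits, and returns arbitrary values on other keys. With minimal perfect hashing
\cite{HT01} it takes $O(N(v+1)+\log\log n)$ bits and $O(1)$ query time. The next
lemma is the monotone hash function of Belazzougui et al.~\cite{BBPV09}, applied
on names.

\begin{lemma}
\label{lem:mmphf}
Let $\mathcal V$ be a prefix-free set of $N$ strings that occur, each of length
at most $\Lambda\le n$. Using $O(N(\log\Lambda+\log\log n))$ bits we can find in
$O(1)$ time the lexicographic rank in $\mathcal V$ of any $V\in\mathcal V$ that
is given as a substring of $P$.
\end{lemma}

\begin{proof}
Write the strings in binary, sort them, and cut the list into buckets of
$\lceil\log n\rceil$ strings. The longest common bit prefixes of the buckets are
distinct: each is either a leaf of the binary trie, or a node whose two subtrees
meet inside that bucket. One static function maps the name of $V$ to its rank in
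its bucket and to the length of the prefix of the bucket. Another maps that
prefix to the bucket number. A prefix is identified by its bit length, the name
of its whole symbols, and its remaining bits.
\end{proof}

\section{Frequency Classes and Jumps}
\label{sec:jumps}

We first show how to apply a high power of $\Psi$ in one step, storing few bits
per run. Throughout this section we fix a power of two $z\ge8$ and integers $s$
and $\Lambda$ with $zs\le\Lambda\le\min(n,z^{20})$. We define
\[
\lambda=zs,\qquad d=2^{\lceil(\log n)/z\rceil},\qquad
\beta=\log z+\log\log n+\frac{\log n}{z}.
\]

\subsection{The Forest}

We mark positions with a local rule in the style of synchronizing sets
\cite{KK19,KK20}, and cut strings at the marks as in prefix-free parsing
\cite{PFP}. A \emph{gram} is a string of length $3s$. It is \emph{periodic} if
it has a period at most $s$. By the periodicity lemma \cite{FW65}, two periodic
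grams that overlap in at least $2s$ symbols have the same smallest period, which
is also a period of their union.

We order uniformly at random the nonperiodic grams that occur. A string of
length $5s$ has grams at offsets $0,\ldots,2s$. It is a \emph{trigger} if it
occurs and either
\begin{enumerate}
\item[(i)] none of its grams is periodic, and the one at offset $s$ is the
smallest; or
\item[(ii)] the gram at offset $2s-1$ is periodic and the one at offset $2s$ is
not.
\end{enumerate}
In any string, two triggers of the same type start more than $s$ positions
apart. For type (i), the two central grams would otherwise be different, as they
are nonperiodic, and each would be smaller than the other. For type (ii), the
union of the two periodic grams would have a period at most $s$, yet contain a
nonperiodic gram.

Some trigger exists, because a gram that starts with \$ is nonperiodic. If no
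periodic gram occurs, the smallest gram gives a trigger of type (i), and
otherwise there is one of type (ii). We can thus define $W(x)$ as the shortest
prefix of $S_x$ that ends with a trigger. The strings $W(x)$ are called
\emph{nodes}. They form a prefix-free set, and their intervals partition the
rows. If a node $U$ is not a trigger, then $U[1..]$ is also a node, the
\emph{parent} of $U$. We obtain a forest whose roots are the triggers.

The \emph{class} of a node $U$ is $\lfloor\log_d\occ(U)\rfloor\in[0..z]$. It
never decreases towards the root. A node is \emph{special} if it is a root or
its class differs from that of its parent. We denote by $\tp(U)$ the nearest
special ancestor of $U$, possibly $U$ itself. For a row $x$ we define
\[
\rho(x)=|W(x)|-|\tp(W(x))|,\qquad J(x)=\Psi^{\rho(x)}(x).
\]
We call $x$ special if $W(x)$ is special. Then $J(x)$, the \emph{jump} of $x$,
is the first special row in the sequence $x,\Psi(x),\Psi^2(x),\ldots$

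\begin{lemma}
\label{lem:forest}
For every order of the grams, the following holds.
\begin{enumerate}
\item[(a)] There are $O(r)$ special nodes.
\item[(b)] For each special node $V$, at most $d\Lambda$ nodes $U$ have
$|U|\le\Lambda$ and $\tp(U)=V$.
\item[(c)] In any string $Y$, occurrences of special nodes start at no more
than $2(z+1)|Y|/s$ positions.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Every trigger starts at one of the $5s$ positions that cyclically precede
$\SA[b]$, for the first row $b$ of some run. Hence there are at most $10r$
triggers. Any other special node $cV$ has $\occ(cV)<\occ(V)$, so the symbol of
$B$ changes $t\ge1$ times inside $I(V)$, and $V$ has at most $t+1\le2t$
children. The intervals of the nodes are disjoint, so these children are at most
$2r$ in total.

(b) Such a node has $\occ(U)>\occ(V)/d$. The intervals of those with a given
length are mapped by a power of $\Psi$ to disjoint subsets of $I(V)$. Thus there
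are at most $d$ for each length.

(c) Each occurrence of a node ends with an occurrence of a trigger, and $Y$ has
at most $2|Y|/s$ of the latter. The nodes that end at one position lie on a path
to a root, where at most $z+1$ are special.
\end{proof}

\subsection{Long Nodes}

A node may be very long, but then it is almost always periodic. We call a node
$U$ \emph{regular} if $|U|\le\lambda$, or if $|U|>\lambda$ and the gram
$U[\lambda-3s..\lambda)$ is periodic. In the second case $p(U)$ denotes the
smallest period of that gram.

\begin{lemma}
\label{lem:regular}
Let $x$ be a fixed row and $U=W(x)$.
\begin{enumerate}
\item[(a)] The probability that $U$ is not regular is at most $(2/3)^{z/2-3}$.
\item[(b)] Suppose that $U$ is regular, $U$ is not a prefix of $Y$, and
$\lcp(S_x,Y)\ge\lambda$. Then $|U|>\lambda$ and
\[
\lcp(S_x,Y)=\min\bigl(|U|-1,\ \lambda+\lcp(Y[\lambda-p(U)..],Y[\lambda..])\bigr).
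\]
\end{enumerate}
\end{lemma}

\begin{proof}
Periodicity propagates inside $U$: if $2s\le o<|U|-3s$ and the gram at offset
$o-1$ is periodic, then so is the gram at offset $o$. Otherwise a proper prefix
of $U$ would end with a trigger of type (ii).

(a) Consider the $(z-5)s$ offsets in $[2s..\lambda-3s)$. If $S_x$ has a periodic
gram at one of them, then $U$ is regular by propagation. Suppose it has none.
Let $F_0$ be the $s$ central offsets, and let $F_t$ extend $F_0$ by $ts$ offsets
on each side, for $t\le z/2-3$. Let $\Gamma_t$ be the set of grams of $S_x$ at
the offsets in $F_t$. Then $|\Gamma_0|=s$ and
$|\Gamma_t\setminus\Gamma_{t-1}|\le2s$.

If the minimum of $\Gamma_t$ belongs to $\Gamma_{t-1}$, its occurrence in
$F_{t-1}$ is the center of a trigger of type (i) inside $S_x[0..\lambda)$, and
so $|U|\le\lambda$. This event has probability
$|\Gamma_{t-1}|/|\Gamma_t|\ge1/3$. It is independent of the relative order
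within $\Gamma_{t-1}$, and thus of the events for smaller $t$.

(b) We have $\lambda\le\lcp(S_x,Y)<|U|$. By propagation and the periodicity
lemma, $U[t]=U[t-p(U)]$ for $\lambda\le t<|U|-1$. The second argument of the
minimum is the first index $e\ge\lambda$ where $Y$ ends or violates this
recurrence. Hence $U$ and $Y$ agree on $\min(|U|-1,e)$ symbols, and they do not
agree at index $e$ if $e<|U|-1$.
\end{proof}

\subsection{Storing the Jumps}

Names are too long to be stored at every level of our index. We choose a random
prime among the first $\kappa z^{61}$ primes, and define the \emph{signature} of
a string as its name modulo that prime. Signatures have $O(\beta)$ bits. Two
given distinct names have the same signature with probability at most $z^{-61}$,
since their difference has at most $\kappa$ prime factors.

The \emph{record} of a row $x$, with $U=W(x)$, holds $\min(|U|,\Lambda+1)$ and,
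when it is defined, $p(U)$. If $|U|\le\Lambda$, it also holds $\rho(x)$ and the
signature of $U$. It takes $O(\beta)$ bits. Given a substring $Y$ of $P$ with
$|Y|\le\Lambda$, the record lets us test by signature whether $U$ is a prefix of
$Y$, and apply Lemma~\ref{lem:regular}(b), both in $O(1)$ time. Capping $|U|$
does not affect the formula.

An execution is \emph{clean} if all the nodes it tests are regular and none of
its signature tests equates different strings. The other executions are dealt
with in Lemma~\ref{lem:exc}. For a set of rows $M$, we write $\ra_M(x)$ for the
number of rows of $M$ that are smaller than $x$.

\begin{lemma}
\label{lem:jump}
Let $A$ and $M$ be sets of $O(r)$ and $O(r\Lambda)$ rows, respectively. With
$O(r\beta)$ bits we can support the following query in $O(1)$ time, for any
$x\in A$ with $|W(x)|\le\Lambda$ and $J(x)\in M$: given $\ra_A(x)$ and an
occurrence of $\tp(W(x))$ in $P$, return $\ra_M(J(x))$.
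\end{lemma}

\begin{proof}
Let $V=\tp(W(x))$. The answer is the number of rows of $M$ before $I(V)$, plus
the rank of $J(x)$ in $M\cap I(V)$, which we call the \emph{offset} of $x$.

The first term is nondecreasing over the $O(r)$ special nodes of length at most
$\Lambda$, taken in lexicographic order. We store it as a monotone sequence, and
find the entry of $V$ with Lemma~\ref{lem:mmphf}.

We list the offsets in the order of $A$ and group them by the node $U=W(x)$.
Inside a group $J$ is a fixed power of $\Psi$, so the offsets increase. A row
that cannot be queried repeats the preceding value of its group, or gets $0$ if
there is none. The maximum of the group of $U$ is at most $|M\cap I(\tp(U))|$,
and it is $0$ if $|U|>\Lambda$. By Lemma~\ref{lem:forest}(b), the maxima add up
to at most
\[
\sum_{V\text{ special}}d\Lambda\,|M\cap I(V)|\ \le\ d\Lambda|M|\ =\
O(rd\Lambda^2).
\]
This grouped sequence therefore takes $O(r\log(d\Lambda))=O(r\beta)$ bits.
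\end{proof}

\subsection{Chaining the Jumps}

The next lemma is our slow general method.

\begin{lemma}
\label{lem:walk}
There is a structure of $O(r\beta)$ bits, plus a table of $O(r)$ words that
depends only on $T$, for the following query: given a border $b$ and a substring
$X$ of $P$ that occurs, with $|X|\le\Lambda$, compute $\lcp(X,S_b)$. A clean
execution is correct and takes $O((z\Lambda/s+zs)\log z)$ time.
\end{lemma}

\begin{proof}
Let $M=\{\Psi^t(b): b\text{ is a border},\ 0\le t\le\Lambda\}$. We represent
rows by their ranks in $M$, and store those of the borders as a monotone
sequence. For $x\in M$, let $x^-$ be the preceding row of $M$. We implement
single steps and jumps on this representation, in $O(\log\Lambda)=O(\log z)$
time each, and then describe the query.

\emph{Single steps.} Call $x\in M$ \emph{smooth} if $x^-$ exists, both are in
the same segment, and $\Psi(x^-),\Psi(x)\in M$. Call it \emph{rough} otherwise.
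At most $2r$ rows of $M$ leave $M$ under $\Psi$, so at most $5r$ rows are rough.
If $x$ is smooth, then $\Psi(x^-)=\Psi(x)^-$. Indeed, a row $y\in M$ strictly
between $\Psi(x^-)$ and $\Psi(x)$ would not be a border, so $\LF(y)$ would be a
row of $M$ strictly between $x^-$ and $x$.

Given $x$ with $\Psi(x)\in M$, we find the last rough row $h\le x$ by a
predecessor search. Then $x$ is in the segment of $h$, $\Psi(h)\in M$, and
\[
\ra_M(\Psi(x))=\ra_M(\Psi(h))+\ra_M(x)-\ra_M(h).
\]
The segment numbers of the rough rows form a monotone sequence. The table of
$O(r)$ words gives the run and the symbol of each segment, and so $S_x[0]$. It
remains to store the rank of $\Psi(h)$ among the rows of $M$ in its run. Grouped
by segment, with undefined values filled as in Lemma~\ref{lem:jump}, these ranks
form a grouped sequence whose maxima add up to at most $|M|$. All this takes
$O(r\log\Lambda)$ bits.

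\emph{Jumps.} Call a row $x$ an \emph{entry} if $\LF(x)$ is special, and call
$x,\Psi(x),\ldots,J(x)$ its \emph{path}. Different entries have disjoint paths.
The special rows form $O(r)$ intervals, and $\Psi$ is a translation on each
segment, so the entries also form $O(r)$ intervals.

Call $y\in M$ a \emph{break} if it is rough, or if $W(y)\ne W(y^-)$ and one of
these two nodes is special. There are $O(r)$ breaks. The \emph{heads} are the
borders, the entries in $M$ whose path contains a break, and the entries
$x\in M$ for which $x^-$ is missing or is not an entry. By the previous
paragraph there are $O(r)$ heads.

Let $x\in M$ be an entry that is not a head. By induction along its path, all
the rows of the path are smooth rows of $M$, and $\Psi^t(x^-)=\Psi^t(x)^-$ for
$0\le t\le\rho(x)$. The strings of these two rows start with the same symbol.
As $\Psi^t(x)$ is not a break, neither row is special for $t<\rho(x)$, and they
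have the same special node for $t=\rho(x)$. Therefore
\[
W(x^-)=W(x)\qquad\text{and}\qquad J(x^-)=J(x)^-,
\]
and $x^-$ is again an entry. Now let $x\in M$ be any border or entry, and let
$h\le x$ be the last head up to $x$. By iterating the above, $W(h)=W(x)$.
Moreover, if $J(x)\in M$, then $J(h)\in M$ and
\[
\ra_M(J(x))=\ra_M(J(h))+\ra_M(x)-\ra_M(h).
\]
It thus suffices to store a predecessor structure on the heads, their records,
and the structure of Lemma~\ref{lem:jump} with $A$ the set of heads.

\emph{The query.} We maintain $t\le\lcp(X,S_b)$ and $x=\Psi^t(b)$, which is a
border or an entry. Initially $t=0$. We fetch the record of $x$ and test whether
$U=W(x)$ is a prefix of $X[t..]$. If it is, then $\tp(U)$ occurs in $X$ at
offset $t+\rho(x)$. We take a jump and then a single step, and add $\rho(x)+1$
to $t$. Both rows reached are in $M$, because the new value of $t$ is at most
$|X|\le\Lambda$. By Lemma~\ref{lem:forest}(c), this happens $O(z\Lambda/s)$
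times.

When the test fails, we compare $S_x$ with $X[t..]$ by single steps, for at most
$\lambda=zs$ symbols. If we meet a mismatch or the end of $X$, we are done.
Otherwise Lemma~\ref{lem:regular}(b) gives the answer.
\end{proof}

\section{Compressed Index}
\label{sec:index}

The first component of the index consists of the move structures for $\LF$ and
$\Psi$, the values $\SA[b]$ of the borders, the $\lcp$ structure on the borders,
the table of Lemma~\ref{lem:walk}, and the sorted list of the runs of each
symbol. These take $O(r)$ words.

The second component is a sequence of \emph{levels}, used to measure matches.
Let $z_0=8$ and $\log z_{j+1}=\lfloor\frac43\log z_j\rfloor$. There is a level
for each $j$ with $z_j^{15}\le n$. It is in charge of the lengths $\ell<n$ with
$z_j^{15}\le\ell<z_{j+1}^{15}$. Writing $z=z_j$, these lengths are at most
$\Lambda=\min(n,z^{20})$. The level uses one signature function and two forests.
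\begin{itemize}
\item The \emph{fine} forest has $s=z^{10}$. For it we store the structure of
Lemma~\ref{lem:walk}, whose query time is then $O(z^{11}\log z)$.
\item The \emph{coarse} forest has $s=z^{13}$ and $\lambda=z^{14}$. For each
border $b$ we store its record and the signature of $S_b[0..\lambda)$. We apply
Lemma~\ref{lem:jump} with $A$ the set of borders and with $R=J(A)$ in the role
of $M$. We also store the $\lcp$ values of consecutive rows of $R$, capped at
$\Lambda$, with a range minimum structure.
\item A dictionary holds the answers to $O(r/z)$ \emph{exceptional} queries
(Lemma~\ref{lem:exc}), using $O(\log n)$ bits for each.
\end{itemize}
Thus a level takes $O(r\beta)$ bits. Since $\log z_j$ grows geometrically, there
are $O(\log\log n)$ levels, and their total size in bits is
\[
\sum_j O\Bigl(r\Bigl(\log z_j+\log\log n+\frac{\log n}{z_j}\Bigr)\Bigr)
=O(r\log n).
\]
We pack the levels into one bit array. Each needs $O(1)$ pointers of
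$O(\log(r\log n))$ bits, so the bound holds even when $r$ is constant.

The third component is used to find a run of a given symbol. Let
$L=\lceil\log n\rceil$ and $K=L^2$. We divide the runs into \emph{blocks} of $L$
consecutive runs. A block $G$ has two \emph{limits}, just before its first row
and just after its last row. A symbol $c$ is \emph{heavy} for $G$ if it appears
in $G$, or if it fills more than half of some interval of $B$ that starts or
ends at a limit of $G$. Otherwise it is \emph{light}.

A majority of an interval with length in $[2^t..2^{t+1})$ fills more than
$2^{t-1}$ of the first $2^{t+1}$ cells from that limit in that direction, and at
most three symbols can do so. Hence a block has $O(\min(L,\sigma))$ heavy
symbols, which makes $O(r)$ in total. For each block and heavy symbol $c$, a
dictionary \cite{FKS84} stores an $L$-bit mask of the runs of $c$ in the block,
and the nearest runs of $c$ before and after the block.

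Finally, for short matches we use a weak prefix search in the manner of
Belazzougui et al.~\cite{BBPV10}. Consider the compacted trie of the strings
$B[b]\,S_b[0..K)$, over all borders $b$, and let $\theta=\lceil\sqrt L\rceil+1$.
For each edge, covering the string depths $u+1,\ldots,v$, we proceed as follows.
\begin{itemize}
\item For $j=0,\ldots,3$, take the first $\theta$ multiples of $\theta^j$ that
exceed $u$, and discard those that exceed $v$. A static function $f_1$ maps the
names of the strings at those depths of the edge to $u$.
\item A static function $f_2$ maps the name of the string at depth $u+1$ of the
edge to one of the borders below the edge.
\end{itemize}
There are $O(r)$ edges, so these take $O(r\theta\log K+r\log n)=O(r\log n)$
bits. The whole index then occupies $O(r)$ words.

\section{Pattern Search}
\label{sec:search}

We process $P$ from right to left \cite{BGI20,PHONI}. At position $i$ we know
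$\ell=\ell_i$, a row $q$ such that $X=P[i..i+\ell)$ is a prefix of $S_q$, and
$\SA[q]$. We also know a border $a$ and an integer $k\le\ell$ with
$q=\LF^k(a)$. We start with $i=m$ and $\ell=k=q=a=0$.

Let $c=P[i-1]$. If $B[q]=c$, then $\ell_{i-1}=\ell+1$. We replace $q$ by
$\LF(q)$, increase $k$, and decrease the text position. If $B[q]\ne c$, we say
that there is a \emph{restart} at $i$. In general, $\ell_{i-1}-1$ is the maximum
of $\lcp(X,S_x)$ over the rows with $B[x]=c$. It is attained at the nearest such
row before or after $q$, which in a restart is a border. So we look for a border
$b$ with $B[b]=c$ that maximizes $\lcp(X,S_b)$, and continue with $q=\LF(b)$,
$a=b$, and $k=1$.

A restart has two stages. In the first we find the end $b'$ of the run of $q$
that maximizes $\lcp(X,S_{b'})$, and this value, $\ell'$. For every border $b$,
an end of the run of $q$ lies between $q$ and $b$, inclusive. Hence
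$\lcp(X,S_b)\le\ell'$, and so
\begin{equation}
\label{eq:lcp}
\lcp(X,S_b)=\min\bigl(\ell',\ \lcp(S_{b'},S_b)\bigr),
\end{equation}
which we can evaluate in $O(1)$ time. In the second stage we choose $b$.

Two facts will pay for the work. The \emph{drops}
$\Delta_i=\ell_i+1-\ell_{i-1}$ are nonnegative and add up to at most $m$, and by
\eqref{eq:lcp} we have $\ell-\ell'\le\Delta_i$. Further, $i+k$ is the position
of the previous restart, or $m$, so the intervals $[i..i+k)$ of different
restarts are disjoint.

\subsection{Measuring the Match}

If $\ell<z_0^{15}$, which is a constant, we read the strings of both ends of the
run and compare them with $X$. Otherwise we use the level in charge of $\ell$.
Keeping track of this level as $\ell$ changes costs $O(m)$ overall. If the
triple $(a,k,\ell)$ is in its dictionary of exceptions, we read $b'$ and $\ell'$
from there. If it is not, the execution below will be clean.

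We handle each end $b$ of the run of $q$ with the first of the following cases
that applies. Here $W$, $\rho$, $J$, and $\lambda$ refer to the coarse forest,
and the conditions are tested in $O(1)$ time with the data stored for $b$.
\begin{enumerate}
\item $S_b[0..\lambda)\ne X[0..\lambda)$. Then $\lcp(X,S_b)<\lambda$, and we
set $b$ aside.

\item $W(b)$ is not a prefix of $X$. Then Lemma~\ref{lem:regular}(b) gives
$\lcp(X,S_b)$ in $O(1)$ time.

\item $W(b)$ is a prefix of $X$ and $\rho(b)\ge k$. Then $W(q)=W(b)$. Since
$a=\Psi^k(q)$ and $k\le\rho(q)$, we have $J(a)=J(q)$. The nodes $W(a)$ and
$W(b)$ have length at most $\ell\le\Lambda$, and the same nearest special
ancestor, $X[\rho(b)..|W(b)|)$. Thus Lemma~\ref{lem:jump} gives the ranks of
$J(a)$ and $J(b)$ in $R$, and a range minimum query yields in $O(1)$ time
\[
\lcp(X,S_b)=\min\bigl(\ell,\ \rho(b)+\lcp(S_{J(a)},S_{J(b)})\bigr).
\]
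If $J(a)=J(b)$, the value is $\ell$.

\item $W(b)$ is a prefix of $X$ and $\rho(b)<k$. We compute $\lcp(X,S_b)$ on the
fine forest with Lemma~\ref{lem:walk}, in $O(z^{11}\log z)$ time.
\end{enumerate}

If only one end is set aside, then $b'$ is the other one. If both are, we
compare their strings with $X$ symbol by symbol, in $O(\lambda)$ time. In that
case $\ell'<\lambda\le\ell/8$, so this time is $O(\Delta_i)$.

It remains to pay for case 4. When it applies, an occurrence of a special node
of the coarse forest starts in $P$ at position $i+\rho(b)\in[i..i+k)$. These
intervals are disjoint, so by Lemma~\ref{lem:forest}(c) a level goes through
case 4 only $O(zm/z^{13})$ times. Its total cost over all the levels is
\[
\sum_j O\Bigl(\frac{m}{z_j^{12}}\cdot z_j^{11}\log z_j\Bigr)=O(m).
\]

We must still make sure that the executions are clean. As in relative
dictionaries \cite{BBPV09}, we can afford to list the errors because there are
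few possible queries. The point is that we only test substrings of $X$, which is
already known to occur.

\begin{lemma}
\label{lem:exc}
For the level with parameter $z$, there is a set of triples $(a,k,\ell)$, of
expected size $O(r/z)$, such that the procedure above is clean on every other
triple and for every pattern.
\end{lemma}

\begin{proof}
A triple determines $q=\LF^k(a)$, the ends of its run, and $X=S_q[0..\ell)$.
It therefore determines $\ell'$ and a valid choice of $b'$. The outcome of every
operation on $P$ depends only on $X$, so the triple also determines the
execution. Since $k\le\ell\le\Lambda$, there are $O(rz^{40})$ triples.

Consider the \emph{ideal} execution on a triple, in which the tests compare the
strings themselves and we stop on meeting an irregular node. Call the triple
exceptional if this execution meets an irregular node, or tests two different
strings that have the same signature. On any other triple the real execution
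coincides with the ideal one, and is clean.

The nodes tested belong to the rows $\Psi^t(b)$, where $b$ is an end of the run
of $q$ and $0\le t\le\Lambda$. These are $O(z^{20})$ fixed rows. By
Lemma~\ref{lem:regular}(a), each has an irregular node in either forest with
probability $O((2/3)^{z/2})=O(z^{-61})$. Once the two forests are fixed, the
ideal execution makes $O(z^{20})$ tests, which do not depend on the prime. They
compare strings that occur and have length at most $n$, so different strings
have different names, and each test errs with probability at most $z^{-61}$.
Thus a triple is exceptional with probability $O(z^{-41})$.
\end{proof}

For each level we fix the random choices so that there are $O(r/z)$ exceptional
triples. The first stages then take $O(m)$ time in total, in the worst case.

\subsection{Choosing the Next Run}

We now know $b'$ and $\ell'$, and need the best border with symbol $c$. Let $G$
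be the block that contains $q$. There are three cases.
\begin{enumerate}
\item $\ell>K$ and $c$ is heavy for $G$. From the dictionary entry we obtain the
nearest runs of $c$ before and after $q$ in $O(1)$ time, by finding the nearest
set bits in the mask \cite{FW93}. We compare the two candidates using
\eqref{eq:lcp}.

\item $\ell>K$ and $c$ is light for $G$. We find the same two runs by binary
search, in $O(\log n)$ time, and compare them in the same way.

\item $\ell\le K$. For $t=\ell',\ell'-1,\ldots$ we look for a border $b$ with
$B[b]=c$ and $\lcp(X,S_b)\ge t$, until we find one. Let $Z=P[i-1..i+t)$ and
$y_j=\theta^j\lfloor|Z|/\theta^j\rfloor$. For $j=0,\ldots,3$ we compute
$u=f_1(Z[0..y_j))$ and the candidate $f_2(Z[0..u+1))$. We discard values that
are out of range, and check each candidate using its symbol and \eqref{eq:lcp}.
\end{enumerate}

In case 3, suppose that a suitable border exists for $t$. Then $Z$ ends on an
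edge of the trie, say one covering the depths $u+1,\ldots,v$. We have $y_0>u$,
and $y_4=0$ because $\theta^4>K+1$. For the largest $j$ with $y_j>u$ it holds
that $y_j-u\le y_j-y_{j+1}<\theta^{j+1}$. Hence $Z[0..y_j)$ is a key of $f_1$ on
that edge, and the corresponding candidate is accepted. The search thus stops at
$t=\ell_{i-1}-1$, after $O(1+\Delta_i)$ time.

Case 2 is slow, but it halves a frequency. For every prefix $Y$ of $X$, the
interval $I(Y)$ contains $q$. Either it lies inside $G$, where $c$ does not
appear, or a limit of $G$ cuts it into two parts, and $c$ is not a majority of
either. Therefore $\occ(cY)\le\occ(Y)/2$.

Let $e$ be a multiple of $K$, and consider the positions $i\in[e-K..e)$ where
case 2 applies. At each of them $P[i..e)$ is a prefix of $X$, and in particular
$e\le m$. The number $\occ(P[i..e))$ does not grow as $i$ decreases. It is
positive at those positions, and is at least halved after each of them. Hence
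there are at most $1+\log n$ such positions for each $e$, and case 2 costs
$O((m/K)\log^2n)=O(m)$ in total.

This proves the space and query bounds of Theorem~\ref{thm:main}.

\section{Construction}
\label{sec:constr}

\subsection{Names and Forests}

We first build $\SA$, its inverse, and a structure that gives $\lcp(S_x,S_y)$ in
constant time for any two rows. We then draw a Karp-Rabin function with a large
enough modulus of $O(\log n)$ bits. Following Bille et al.~\cite{BGSV14}, we
verify it only on the lengths that are powers of two, which makes the names
distinct. For each such length up to $n$ we sort the $n$ fingerprints, and check
with $\lcp$ queries that equal values come from equal strings. We redraw the
function upon a collision. The first and third components of the index follow
directly from their definitions. In particular, a heavy symbol is detected by
comparing counts along its list of runs: with weight $+1$ for $c$ and $-1$ for
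the other symbols, we need the limits where an interval of positive weight
starts or ends, and these are given by the prefix minima and suffix maxima of
the partial sums. All this takes $O(n\polylog n)$ expected time.

To build a forest we identify equal grams with $\lcp$ queries on consecutive
rows. Each gram of $T\,T\cdots$ contains a substring of length $2s$ that starts
at a multiple of $s$. If the gram is periodic, both have the same smallest
period. We compute the smallest periods of those $O(n/s)$ substrings in $O(n)$
time, and test each gram with one $\lcp$ query. A sliding-window minimum then
gives the triggers, and a scan of the text gives all the lengths $|W(x)|$.

Rows $x-1$ and $x$ have the same node iff $\lcp(S_{x-1},S_x)\ge|W(x)|$. This
yields the intervals and the classes of the nodes. The special rows, the jumps,
the set $M$, and its rough rows and heads follow from further scans in text and
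row order. Including the hash functions, a forest takes $O(n\polylog n)$
expected time.

\subsection{Exceptions}

On a level with $z\le n^{\epsilon/62}$ we simulate the ideal executions of all
the $O(rz^{40})$ triples, each in $O(z^{20})$ time. If there are more than twice
as many exceptions as the bound on their expectation, we redraw the level. By
Markov's inequality we expect at most two attempts, each of which takes
$O((rz^{60}+z^{61}+n)\polylog n)$ time, including the choice of the prime.

On a level with $z>n^{\epsilon/62}$ we have $\log n=O(\beta)$, so we use the
names themselves as signatures. We redraw the forests until all the nodes are
regular, which by Lemma~\ref{lem:regular}(a) fails with probability at most
$2n(2/3)^{z/2-3}=o(1)$. These levels need no exceptions. The total expected time
is $O(n^{1+\epsilon})$, and Theorem~\ref{thm:main} is proved.

\section{Maximal Exact Matches}

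A MEM of $P$ is a nonempty substring that occurs in $T$ and cannot be extended
in $P$, to either side, and still occur. The MEMs are the nonempty strings
$P[i..i+\ell_i)$ with $i=0$ or $\ell_{i-1}\le\ell_i$, so they are found with one
scan of the matching statistics.

To list occurrences, we add the move structures that map $\SA[x]$ to $\SA[x-1]$
and to $\SA[x+1]$. Each takes $O(r)$ words and partitions the text positions
into intervals. Given $\SA[x]$ and its interval, it returns in $O(1)$ time the
neighboring value, its interval, and the $\lcp$ of the two suffixes
\cite{NT21,SZZ25}. We store the intervals of $\SA[b]$ for the borders. During
the search, the text position is only decreased by one or reset to that of a
border, so we can maintain and save its intervals in $O(1)$ time for each $i$.
A substring $P[i..i+t)$ occurs iff $t\le\ell_i$. If it does, we move up and down
from the row found for $i$ while the $\lcp$ values are at least $t$.

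\begin{theorem}
\label{thm:mems}
Under the conditions of Theorem~\ref{thm:main}, an index of $O(r)$ words finds
all the MEMs of a pattern $P$ of length $m$ in $O(m)$ worst-case time. After
that, the $occ$ occurrences in $T$ of any substring of $P$, given by its
endpoints, can be listed in $O(1+occ)$ time.
\end{theorem}

\section{Conclusions}

We have shown that $O(r)$ words suffice to compute matching statistics and MEMs
in optimal $O(m)$ time, on any polynomial alphabet. Random access to the text,
on which the previous subquadratic solutions based on the runs relied, turns out
to be unnecessary: the part of the pattern that is already matched can take its
place.

Our constants are large and we have not tried to reduce them. The construction
is randomized and uses space at least linear in $n$; it would be interesting to
build the index deterministically, or in compressed space. Finally, the index
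lists the occurrences of each MEM but does not compute its suffix array
interval. We leave open whether the occurrences of all the MEMs can be
\emph{counted} in $O(m)$ time within $O(r)$ words.

\begin{thebibliography}{99}
\small

\bibitem{BGI20} H.~Bannai, T.~Gagie, and T.~I. Refining the $r$-index.
\emph{Theoretical Computer Science}, 812:96--108, 2020.

\bibitem{BBPV09} D.~Belazzougui, P.~Boldi, R.~Pagh, and S.~Vigna. Monotone
minimal perfect hashing: searching a sorted table with $O(1)$ accesses. In
\emph{Proc. SODA}, 2009.

\bibitem{BBPV10} D.~Belazzougui, P.~Boldi, R.~Pagh, and S.~Vigna. Fast prefix
search in little space, with applications. In \emph{Proc. ESA}, 2010.

\bibitem{BC14} D.~Belazzougui and F.~Cunial. Indexed matching statistics and
shortest unique substrings. In \emph{Proc. SPIRE}, 2014.

\bibitem{BGSV14} P.~Bille, I.~L. G{\o}rtz, B.~Sach, and H.~W. Vildh{\o}j.
Time-space trade-offs for longest common extensions. \emph{Journal of Discrete
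Algorithms}, 25:42--50, 2014.

\bibitem{PHONI} C.~Boucher, T.~Gagie, T.~I, D.~K\"oppl, B.~Langmead, G.~Manzini,
G.~Navarro, A.~Pacheco, and M.~Rossi. PHONI: Streamed matching statistics with
multi-genome references. In \emph{Proc. DCC}, 2021.

\bibitem{PFP} C.~Boucher, T.~Gagie, A.~Kuhnle, B.~Langmead, G.~Manzini, and
T.~Mun. Prefix-free parsing for building big BWTs. \emph{Algorithms for
Molecular Biology}, 14:13, 2019.

\bibitem{CL94} W.~I. Chang and E.~L. Lawler. Sublinear approximate string
matching and biological applications. \emph{Algorithmica}, 12:327--344, 1994.

\bibitem{Eli74} P.~Elias. Efficient storage and retrieval by content and address
of static files. \emph{Journal of the ACM}, 21(2):246--260, 1974.

\bibitem{FW65} N.~J. Fine and H.~S. Wilf. Uniqueness theorems for periodic
functions. \emph{Proceedings of the AMS}, 16:109--114, 1965.

\bibitem{FH11} J.~Fischer and V.~Heun. Space-efficient preprocessing schemes for
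range minimum queries on static arrays. \emph{SIAM Journal on Computing},
40(2):465--492, 2011.

\bibitem{FKS84} M.~L. Fredman, J.~Koml\'os, and E.~Szemer\'edi. Storing a sparse
table with $O(1)$ worst case access time. \emph{Journal of the ACM},
31(3):538--544, 1984.

\bibitem{FW93} M.~L. Fredman and D.~E. Willard. Surpassing the information
theoretic bound with fusion trees. \emph{Journal of Computer and System
Sciences}, 47(3):424--436, 1993.

\bibitem{Gag24} T.~Gagie. How to find long maximal exact matches and ignore
short ones. arXiv:2403.02008, 2024.

\bibitem{Gag26} T.~Gagie. More RLBWT tricks. arXiv:2609.40299, 2026.

\bibitem{GNP20} T.~Gagie, G.~Navarro, and N.~Prezza. Fully functional suffix
trees and optimal text searching in BWT-runs bounded space. \emph{Journal of the
ACM}, 67(1), 2020.

\bibitem{Goga24} A.~Goga, L.~Depuydt, N.~K. Brown, J.~Fostier, T.~Gagie, and
G.~Navarro. Faster maximal exact matches with lazy LCP evaluation.
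arXiv:2311.04538, 2023.

\bibitem{HT01} T.~Hagerup and T.~Tholey. Efficient minimal perfect hashing in
nearly minimal space. In \emph{Proc. STACS}, 2001.

\bibitem{Hong24} A.~Hong, M.~Oliva, D.~K\"oppl, H.~Bannai, C.~Boucher, and
T.~Gagie. Acceleration of FM-index queries through prefix-free parsing.
arXiv:2305.05893, 2023.

\bibitem{KR87} R.~M. Karp and M.~O. Rabin. Efficient randomized pattern-matching
algorithms. \emph{IBM Journal of Research and Development}, 31(2):249--260,
1987.

\bibitem{KK19} D.~Kempa and T.~Kociumaka. String synchronizing sets:
sublinear-time BWT construction and optimal LCE data structure. In \emph{Proc.
STOC}, 2019.

\bibitem{KK20} D.~Kempa and T.~Kociumaka. Resolution of the Burrows-Wheeler
transform conjecture. In \emph{Proc. FOCS}, 2020.

\bibitem{Li12} H.~Li. Exploring single-sample SNP and INDEL calling with
whole-genome de novo assembly. \emph{Bioinformatics}, 28(14):1838--1844, 2012.

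\bibitem{MNN17} J.~I. Munro, G.~Navarro, and Y.~Nekrich. Fast compressed
self-indexes with deterministic linear-time construction. In \emph{Proc. ISAAC},
2017.

\bibitem{Nav23} G.~Navarro. Computing MEMs and relatives on repetitive text
collections. arXiv:2210.09914. Preliminary version in \emph{Proc. CPM}, 2023.

\bibitem{NT21} T.~Nishimoto and Y.~Tabei. Optimal-time queries on BWT-runs
compressed indexes. In \emph{Proc. ICALP}, 2021.

\bibitem{MONI} M.~Rossi, M.~Oliva, B.~Langmead, T.~Gagie, and C.~Boucher. MONI:
A pangenomic index for finding maximal exact matches. \emph{Journal of
Computational Biology}, 29(2):169--187, 2022.

\bibitem{SZZ25} A.~Sanaullah, D.~Zhi, and S.~Zhang. An efficient data structure
and algorithm for long-match query in run-length compressed BWT. In \emph{Proc.
WABI}, 2025. arXiv:2505.15698.

\end{thebibliography}

\end{document}
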